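\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheoremstyle{caps}{\medskipamount}{\medskipamount}{\normalfont}{0pt}{\scshape}{:}{1ex}{}
\theoremstyle{caps}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{df}[lem]{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{pr}{Proof}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\vb}[1]{\mathfrak{#1}}
\newcommand{\Tau}{\mathrm{T}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\mls}{MLS}

\begin{document}

\title{Chains of tori and the boundaries of admissible actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

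\begin{abstract}\noindent
\textsc{Grensing} showed that two admissible actions of higher rank can have equivalent geometric data although an equivariant quasi-isometry fails to extend continuously to the virtual boundaries. We give a short proof in which the only length to be computed is that of a path in a tree. It works in every rank $k\geqslant 3$ and needs just three flat tori. With more tori, the same construction gives actions with equal geometric data and no continuous equivariant map between their boundaries.
\end{abstract}

\section{Introduction}

If a group acts geometrically on two Hadamard spaces, the spaces are equivariantly quasi-isometric, and one may ask whether such a quasi-isometry extends to their virtual boundaries. \textsc{Croke} and \textsc{Kleiner} \cite[Theorem 1.3]{CK02} settled this for the so-called admissible actions, which come from certain graphs of groups with edge groups $\ZZ^2$. The answer depends only on the geometric data, a pair of functions on each vertex group. They asked whether their result holds more generally.

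\textsc{Grensing} \cite{Gr10} extended admissibility and geometric data to edge groups of higher rank and gave a counterexample of rank $3$. We prove his theorem in the following form.

\begin{thm*}
For every $k\geqslant 3$ there is a group $\Gamma$ with admissible actions of rank $k$ on Hadamard spaces $X_\eps$, $\eps\geqslant 0$, whose generalized geometric data are all equal, and in particular equivalent. For $\eps\neq\delta$ there are equivariant quasi-isometries $X_\eps\to X_\delta$, and none of them extends continuously to the virtual boundaries.
\end{thm*}

The example in \cite{Gr10} is assembled from nine $3$-tori and ten cylinders. Thickening four of the tori preserves the geometric data but lengthens a certain closed geodesic, and this changes slopes in the product of its axis with a line. To see that the geodesic gets longer, one follows it through a sequence of walls and strips, using a minimization and a billiard argument.

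We keep the ideas of thickening and of comparing slopes, but arrange the tori so that the change takes place in a graph. We use a chain of coordinate tori, only one of which is thickened. A coordinate projection retracts this space onto the product of a circle and a graph with two loops, and the thickening just moves the two loops apart. The question thus becomes one about the product of a tree and a line. That equivariant quasi-isometries of such products need not extend was discovered by \textsc{Bowers} and \textsc{Ruane} \cite{BR96}, and our two test sequences are adapted from the stretching example of \textsc{Guilbault} and \textsc{Mooney} \cite[Section 2.1]{GM10}. For a chain of three tori, $\Gamma$ is the product of $\ZZ^{k-2}$ and the group of \cite{CK00}. \textsc{Ben-Zvi} and \textsc{Kropholler} \cite{BK19} found non-homeomorphic boundaries for this product by varying an angle, which does alter the geometric data. Our proofs use none of these results, only the textbook facts recalled below.

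In the last section we show that for long chains the boundary actions are not even topologically conjugate.

\section{Preliminaries}

\subsection{Hadamard spaces}

A Hadamard space is a complete $\mathrm{CAT}(0)$ space. An isometric action is geometric if it is properly discontinuous and cocompact. We write $|\gamma|=\inf_x d(x,\gamma x)$ for the translation length of an isometry, and $\Min(\Lambda)$ for the set of points at which every element of a group $\Lambda$ attains its translation length. We need the following facts from \cite{BH99}.
\begin{itemize}
\item Gluing two compact non-positively curved spaces by an isometry between closed, locally convex subspaces gives a non-positively curved space (II.11.6).
\item The universal cover of a compact, connected, non-positively curved length space is a Hadamard space (II.4.1). The fundamental group acts freely and geometrically on it, so its orbit maps are quasi-isometries (I.8.19).
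\item Let $\Lambda\cong\ZZ^r$ be a subgroup of a group acting geometrically on a Hadamard space. Then $\Min(\Lambda)$ is nonempty, closed and convex, and splits as $C\times\EE^r$, where $\Lambda$ acts trivially on $C$ and as a lattice of translations on $\EE^r$. An isometry $\gamma$ normalizing $\Lambda$ acts on this product as a pair $(\overline\gamma,\gamma_{\EE})$ (II.7.1). If $\gamma$ centralizes $\Lambda$, then $\gamma_{\EE}$ is the translation by a vector $\vec\gamma$.
\item The virtual boundary $\bd X$ is the space of geodesic rays issuing from a base point $o$. A sequence $y_n\in X$ converges to the point given by a ray if and only if the segments $\overline{o\,y_n}$ converge to that ray uniformly on compact sets. Moving the $y_n$ by a bounded amount does not affect the limit (II.8).
\end{itemize}
If a map $X\to X'$ extends continuously to the virtual boundaries, it sends any two sequences with a common limit in $\bd X$ to sequences with a common limit. This is the property we shall contradict.

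\subsection{Retracts}

Let $Y$ be a compact, connected, piecewise Euclidean complex. We call a subcomplex $Z$, with its own length metric, a \emph{short retract} of $Y$ if some retraction $Y\to Z$ does not increase the length of paths.

\begin{lem}\label{lem:retract}
Let $Z$ be a short retract of $Y$. Then the inclusion lifts to a $\pi_1(Z)$-equivariant isometric embedding $\widetilde Z\to\widetilde Y$ of universal covers, and each element of $\pi_1(Z)$ has the same translation length on both. If $Y$ is non-positively curved, then $Z$ is locally convex.
\end{lem}

\begin{pr}
Lift the inclusion and the retraction so as to preserve base points. Both lifts are $1$-Lipschitz and $\pi_1(Z)$-equivariant, and their composite is the identity of $\widetilde Z$. This gives the first two claims. The last follows because geodesics in $Y$ are locally unique. \qed
\end{pr}

\section{Admissible actions}

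The definitions in this section are those of \cite[Section 3]{Gr10}.

\subsection{Admissible graphs of groups}

Two subgroups are commensurable if their intersection has finite index in each. We identify edge groups with their images in the adjacent vertex groups.

\begin{df}\label{df:adm}
A finite graph of groups with at least one edge is \emph{admissible of rank $k$} if the following hold.
\begin{enumerate}
\item Every vertex group $\Gamma_v$ has a normal subgroup $\Lambda_v\cong\ZZ^{k-1}$ with non-elementary hyperbolic quotient.
\item Every edge group $\Gamma_e$ is virtually $\ZZ^k$.
\item If $e$ is an edge at $v$ and $\gamma\in\Gamma_v\setminus\Gamma_e$, then $\gamma\Gamma_e\gamma^{-1}$ is not commensurable with $\Gamma_e$. If $e'$ is another edge at $v$, no conjugate of $\Gamma_e$ in $\Gamma_v$ is commensurable with $\Gamma_{e'}$.
\item If $e$ joins $v$ and $w$, then $\Lambda_v\cap\Gamma_e$ and $\Lambda_w\cap\Gamma_e$ generate a subgroup of finite index in $\Gamma_e$.
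\end{enumerate}
An \emph{admissible action of rank $k$} is a geometric action of the fundamental group of such a graph of groups on a locally compact Hadamard space.
\end{df}

\subsection{Geometric data}

For each vertex $v$ fix a basis $\zeta_1,\dots,\zeta_{k-1}$ of $\Lambda_v$. Given an admissible action, split $\Min(\Lambda_v)=C\times\EE^{k-1}$ as above. For $\gamma\in\Gamma_v$ let $\mls_v(\gamma)$ be the translation length of $\overline\gamma$ on $C$. For $\gamma\in\Gamma_v$ centralizing $\Lambda_v$ let $\Tau_v(\gamma)\in\RR^{k-1}$ be the coordinate vector of $\vec\gamma$ in the basis $\vec\zeta_1,\dots,\vec\zeta_{k-1}$. These functions are the \emph{(generalized) geometric data}.\footnote{They may equally be indexed by the vertices of the Bass--Serre tree, to which they extend by conjugation.} The data of two actions are \emph{equivalent} if at each vertex the functions $\Tau_v$ agree and the functions $\mls_v$ agree up to a positive factor.

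\begin{lem}\label{lem:data}
If $\Lambda_v$ is central in $\Gamma_v$, the geometric data at $v$ are determined by the translation lengths of the elements of $\Gamma_v$.
\end{lem}

\begin{pr}
The nearest point projection onto $\Min(\Lambda_v)$ is $1$-Lipschitz and $\Gamma_v$-equivariant, so these lengths can be computed in $C\times\EE^{k-1}$. For $\gamma\in\Gamma_v$ and $\zeta\in\Lambda_v$ we get
\[
|\gamma|^2=\mls_v(\gamma)^2+\|\vec\gamma\|^2
\qquad\text{and hence}\qquad
2\langle\vec\gamma,\vec\zeta\,\rangle=|\gamma\zeta|^2-|\gamma|^2-|\zeta|^2 .
\]
The second equation gives the scalar products of the $\vec\zeta_j$ with one another and with $\vec\gamma$, and therefore $\Tau_v(\gamma)$ and $\|\vec\gamma\|$. The first then gives $\mls_v(\gamma)$. \qed
\end{pr}

\section{Proof of the Theorem}

Fix the rank $k\geqslant3$ and a number $m\geqslant 3$ of tori. For the Theorem one may take $m=3$; larger values are needed only in Section~\ref{sec:conj}.

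\subsection{Construction}

Let $N=m+k-1$ and $\TT^N=\RR^N/\ZZ^N$. For a set $J$ of indices, let $\TT_J$ be the subtorus on which the coordinates outside $J$ vanish, and let $p_J\colon\TT^N\to\TT_J$ be the coordinate projection. Put $E_i=\TT_{\{i,\dots,i+k-1\}}$ for $1\leqslant i\leqslant m$. For $\eps\geqslant0$ define
\[
Y_\eps=\bigl(E_1\times\{\eps\}\bigr)\cup\bigl(E_2\times[0,\eps]\bigr)\cup\bigcup_{i=3}^m\bigl(E_i\times\{0\}\bigr)\ \subset\ \TT^N\times[0,\eps],
\]
with the induced length metric and with the origin as base point. All our retractions will have the form $(y,u)\mapsto(p_J(y),u)$ or $(y,u)\mapsto(p_J(y),\mathrm{const})$. Such maps do not increase length.

Set $u_1=\eps$ and $u_i=0$ for $i\geqslant2$. The $(i+1)$-st piece of $Y_\eps$ meets the union of the earlier ones in the $(k-1)$-torus $(E_i\cap E_{i+1})\times\{u_i\}$, which is a short retract of both. By induction, Lemma~\ref{lem:retract} and the gluing theorem show that $Y_\eps$ is non-positively curved. Its universal cover $(X_\eps,o_\eps)$ is therefore a locally compact Hadamard space.

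For $j\geqslant2$ let $x_j$ be the class of the $j$-th coordinate circle at level $0$. Let $x_1$ be the class of the first coordinate circle at level $\eps$, joined to the base point by $\{0\}\times[0,\eps]$. The pieces and the tori along which they are glued have fundamental groups
\[
A_i=\langle x_i,\dots,x_{i+k-1}\rangle\cong\ZZ^k,\qquad
\Lambda_i=\langle x_{i+1},\dots,x_{i+k-1}\rangle\cong\ZZ^{k-1}.
\]
For every $\eps$, van Kampen's theorem identifies $\pi_1(Y_\eps)$ with
\[
\Gamma=A_1*_{\Lambda_1}A_2*_{\Lambda_2}\cdots*_{\Lambda_{m-1}}A_m
=\bigl\langle x_1,\dots,x_N \bigm| [x_i,x_j]=1\text{ for }|i-j|<k\bigr\rangle .
\]

\subsection{Admissibility and geometric data}

\begin{prop}\label{prop:adm}
The actions of $\Gamma$ on the spaces $X_\eps$ are admissible of rank $k$, and their geometric data do not depend on $\eps$.
\end{prop}

\begin{pr}
Let $\Gamma_i=A_i*_{\Lambda_i}A_{i+1}=F(x_i,x_{i+k})\times\Lambda_i$, where $F(x,y)$ denotes the free group on $x$ and $y$. Then
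\[
\Gamma=\Gamma_1*_{A_2}\cdots*_{A_{m-1}}\Gamma_{m-1}
\]
is a graph of groups decomposition over a path with $m-2\geqslant1$ edges. Conditions 1 and 2 of Definition~\ref{df:adm} are clear, and condition 4 holds because $\Lambda_{i-1}\Lambda_i=A_i$. The edge groups in $\Gamma_i$ are among $A_i=\langle x_i\rangle\times\Lambda_i$ and $A_{i+1}=\langle x_{i+k}\rangle\times\Lambda_i$. In $F(x,y)$, a conjugate $w\langle x\rangle w^{-1}$ meets $\langle y\rangle$ trivially, and it meets $\langle x\rangle$ trivially unless $w\in\langle x\rangle$. So each pair of subgroups in condition 3 intersects in $\Lambda_i$, which has infinite index in both.

Now let $V_i=E_i\cup E_{i+1}$ and $J=\{i,\dots,i+k\}$. The projection $p_J$ maps $E_j$ into $E_i$ if $j\leqslant i$ and into $E_{i+1}$ if $j>i$. Hence $V_i\times\{u_i\}$ is a short retract of $Y_\eps$, with fundamental group $\Gamma_i$. By Lemma~\ref{lem:retract}, the translation lengths of $\Gamma_i$ on $X_\eps$ are those on $\widetilde V_i$, so they do not depend on $\eps$. By Lemma~\ref{lem:data}, neither do the geometric data. \qed
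\end{pr}

\subsection{A tree times a line}\label{sec:tree}

Put $a=x_1$, $b=x_{k+2}$, $z=x_3$ and $J=\{1,3,k+2\}$. Since $k\geqslant3$, we have
\[
p_J(E_1)=\TT_{\{1,3\}},\qquad p_J(E_2)=\TT_{\{3\}},\qquad p_J(E_3\cup\dots\cup E_m)=\TT_{\{3,k+2\}} .
\]
Thus $(y,u)\mapsto(p_J(y),u)$ retracts $Y_\eps$ onto a product $D_\eps\times\TT_{\{3\}}$, where the graph $D_\eps$ consists of two loops of length $1$ joined by a bar of length $\eps$. The loop at the base point represents $b$. Crossing the bar, running round the other loop and returning represents $a$.

Let $(B_\eps,q)$ be the tree covering $D_\eps$. By Lemma~\ref{lem:retract}, $B_\eps\times\RR$ is a convex subspace of $X_\eps$, with $o_\eps=(q,0)$. The elements $a$ and $b$ act only on the tree, and $z$ translates the line by $1$. For $s>0$ let $\vb x_\eps(s)\in\bd X_\eps$ be the endpoint of the ray from $o_\eps$ which follows the path $b\,b\,b\cdots$ in the tree and rises with slope $s$ in the $\RR$-direction. These rays lie in one flat half-plane, so different slopes give different boundary points.

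\subsection{Linear divergence}

\begin{prop}\label{prop:ext}
For $\eps\neq\delta$, no equivariant map $\Phi\colon X_\eps\to X_\delta$ extends continuously to the virtual boundaries.
\end{prop}

\begin{pr}
Let $r_n=\lfloor(3+2\eps)n\rfloor$ and
\[
g_n=b^nz^n,\qquad h_n=b^n(ab)^nz^{r_n}.
\]
For any $t\geqslant0$, the path in $B_t$ spelled by $b^n(ab)^n$ does not backtrack. It runs round $3n$ loops and crosses the bar $2n$ times, so it is a geodesic of length $(3+2t)n$. The segment from $o_t$ to $h_no_t$ lies over this path and has slope $r_n/((3+2t)n)$. The segment from $o_t$ to $g_no_t$ has slope $1$. In the tree both begin with $b^n$, so
\begin{equation}\label{eq:limits}
g_no_t\longrightarrow\vb x_t(1),\qquad
h_no_t\longrightarrow\vb x_t\Bigl(\frac{3+2\eps}{3+2t}\Bigr).
\end{equation}
These limits coincide for $t=\eps$ and differ for $t=\delta$. The distance from $\Phi(\gamma o_\eps)=\gamma\Phi(o_\eps)$ to $\gamma o_\delta$ does not depend on $\gamma$. Hence $\Phi$ sends two sequences with the same limit to sequences with different limits. \qed
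\end{pr}

Finally, equivariant quasi-isometries exist. Choose a bounded set $R\subset X_\eps$ of orbit representatives and put $\Phi(\gamma y)=\gamma o_\delta$ for $\gamma\in\Gamma$ and $y\in R$. This is well defined because the action is free, and it is a quasi-isometry because both orbit maps are. With Propositions~\ref{prop:adm} and~\ref{prop:ext}, this proves the Theorem. \qed

\begin{rem*}
The failure of sublinear estimates shown in \cite[Section 4.5]{Gr10} is also visible here. For $\eps=0$ the point $g_no_0$ lies on the segment from $o_0$ to $h_no_0$, at distance $\sqrt2\,n$ from $o_0$. In $X_\delta$ the corresponding segment has slope $s=3/(3+2\delta)$ and stays at least $n(1-s)/\sqrt{1+s^2}$ away from $g_no_\delta$.
\end{rem*}

\section{Conjugacy of the boundary actions}\label{sec:conj}

The Theorem leaves room for an equivariant homeomorphism of the boundaries which is not induced by a quasi-isometry; such homeomorphisms do occur in \cite{BR96}. We now rule this out when the chain is long.

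\begin{prop}
If $m\geqslant 2k+2$ and $\eps\neq\delta$, there is no continuous $\Gamma$-equivariant map $\bd X_\eps\to\bd X_\delta$.
\end{prop}

\begin{pr}
For $t\geqslant0$ let $L\subset X_t$ be the line through $o_t$ covering the circle $\TT_{\{m\}}\times\{0\}$, and let $\vb e_t^{\pm}$ be its endpoints. Note that $\TT_{\{m\}}=E_{m-k+1}\cap E_m$. We first show that $\vb e_t^\pm$ are exactly the fixed points of $H=\langle A_{m-k+1},A_m\rangle$ in $\bd X_t$.

For $i\in\{m-k+1,m\}$ let $W_i\supset L$ be the flat through $o_t$ covering the short retract $E_i\times\{0\}$. The group $A_i$ acts on $W_i$ by translations, so $H$ fixes $\vb e_t^\pm$. By Lemma~\ref{lem:retract}, $W_i$ lies in $\Min(A_i)=C\times\EE^k$. Being the convex hull of an $A_i$-orbit, it is one of the fibres $\{\mathrm{pt}\}\times\EE^k$. It also has interior points in $X_t$, since a point of $E_i$ with $k$ nonzero coordinates lies in no other piece. So the connected space $C$ has an isolated point, and $\Min(A_i)=W_i$.

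Suppose that $H$ fixes the endpoint of a ray $c$ from $o_t$. The displacement of each $\gamma\in A_i$ along $c$ is convex and bounded, hence non-increasing, and it is already minimal at $o_t$. Thus $c$ lies in $W_{m-k+1}\cap W_m$. It therefore projects into $\TT_{\{m\}}\times\{0\}$ and lies in $L$, as claimed.

Next, a torus $E_i$ involving the coordinate $m$ has $i\geqslant m-k+1\geqslant k+3$, so it involves none of the coordinates $1,3,k+2$. Taking $J=\{1,3,k+2,m\}$ in Section~\ref{sec:tree}, we see that the one-point union of $D_t\times\TT_{\{3\}}$ and $\TT_{\{m\}}$ at the base point is a short retract of $Y_t$. Its universal cover is convex in $X_t$. For $\gamma\in\langle a,b,z\rangle$, every path in this cover from $B_t\times\RR$ to the line $\gamma L$ passes through $\gamma o_t$. In particular the rays from $o_t$ to $\gamma\vb e_t^\pm$ pass through $\gamma o_t$. So \eqref{eq:limits} remains true with $o_t$ replaced by either of $\vb e_t^\pm$.

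An equivariant map $f\colon\bd X_\eps\to\bd X_\delta$ sends fixed points of $H$ to fixed points of $H$, so $f(\vb e_\eps^+)$ is one of $\vb e_\delta^\pm$. The sequences $g_n\vb e_\eps^+$ and $h_n\vb e_\eps^+$ have the same limit, while their images $g_nf(\vb e_\eps^+)$ and $h_nf(\vb e_\eps^+)$ have different limits. Hence $f$ is not continuous. \qed
\end{pr}

In every rank $k\geqslant 3$, a single set of geometric data is therefore shared by uncountably many admissible actions with pairwise non-conjugate boundary actions.

\begin{thebibliography}{GM10}

\bibitem[BH99]{BH99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem[BK19]{BK19} M.~Ben-Zvi and R.~Kropholler, \emph{Right-angled Artin group boundaries}, arXiv:1910.07560.

\bibitem[BR96]{BR96} P.~L. Bowers and K.~Ruane, \emph{Boundaries of nonpositively curved groups of the form $G\times\ZZ^n$}, Glasgow Math. J. \textbf{38} (1996), 177--189.

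\bibitem[CK00]{CK00} C.~B. Croke and B.~Kleiner, \emph{Spaces with nonpositive curvature and their ideal boundaries}, Topology \textbf{39} (2000), 549--556.

\bibitem[CK02]{CK02} C.~B. Croke and B.~Kleiner, \emph{The geodesic flow of a nonpositively curved graph manifold}, Geom. Funct. Anal. \textbf{12} (2002), 479--545.

\bibitem[GM10]{GM10} C.~Guilbault and C.~Mooney, \emph{Cell-like equivalences and boundaries of CAT(0) groups}, arXiv:1011.1298.

\bibitem[Gr10]{Gr10} S.~Grensing, \emph{Virtual boundaries of Hadamard spaces with admissible actions of higher rank}, arXiv:1011.3146.

\end{thebibliography}

\end{document}
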